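\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb,geometry,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\na}{\nabla}
\newcommand{\Lip}{\mathrm{Lip}}

\newtheorem{thm}{Theorem}
\newtheorem{assu}{Assumption}

\title{Almost sure contraction from contraction of the mean.\\ A short proof for diffusions on $\R^d$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monmarch\'e proved that, for a diffusion on $\R^d$ with constant diffusion matrix, contractivity of the drift is equivalent to the almost sure contraction of the parallel coupling, to Wasserstein contractions and to gradient bounds, all at the same rate. We give a self-contained proof in about a page. It uses neither the generator nor any smoothness of the semigroup, and it applies to every Lipschitz drift and every additive noise, with no Markov or moment assumption. We also shorten the proof of his contraction theorem for generalised Langevin diffusions, and remove one of its two constraints on the friction.
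\end{abstract}

\section{Introduction}

\subsection{Known characterisations of contraction}

Consider the diffusion
\begin{equation}\label{eq:SDE}
\dd Z_t \ = \ b(Z_t)\dd t + \Sigma\, \dd W_t
\end{equation}
on $\R^d$, where $W$ is a Brownian motion and $\Sigma$ is a constant, possibly singular, matrix. If the flow of $b$ shrinks distances at rate $\rho$, then so does \eqref{eq:SDE} when all solutions are driven by the same $W$. Wasserstein contractions and gradient bounds follow, see for instance \cite[Section 2.1]{CG}. The harder direction is to recover the condition on $b$ from these consequences, which only involve the law of the process.

Converses of this kind go back to von Renesse and Sturm \cite{vRS}, for the heat semigroup of a manifold. Bolley, Gentil and Guillin \cite{BGG} discuss non-gradient drifts, for $\W_2$ and a non-degenerate noise. For a general $\Sigma$, the equivalence of six contraction properties is the main result of Monmarch\'e \cite[Theorem 1]{M20}.

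The converse in \cite{M20} is adapted from \cite{vRS}. One applies the semigroup $P_t$ to a smooth, locally linear function $f$, integrates $|\na P_t f|^2$ against a second test function, and differentiates in time. This requires knowing that $P_t$ preserves weighted spaces of smooth functions and that $\partial_t \na P_t f = \na LP_t f$, where $L$ is the generator. For this purpose $b$ is assumed to have bounded derivatives of every order at least one.

More recently, \cite[Proposition 3]{M26} gives the first order expansion at $t=0$ of the best $\W_r$ contraction constant, for one-sided Lipschitz $\mathcal C^2$ drifts with bounded second derivatives. This expansion also yields the converse for Wasserstein distances.

\subsection{The idea}

Let $\Delta_t$ be the difference of two solutions started at $x$ and $y$ and driven by the same noise. The noise cancels in $\Delta_t$, which therefore starts from $x-y$ with the deterministic velocity $b(x)-b(y)$. Moreover, \emph{the mean of $\Delta_t$ does not depend on the coupling}, so an assumption on the laws is enough to control it. Indeed,
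\[
|\E \Delta_t| \ \leqslant\ \W_1(\delta_xP_t,\delta_yP_t) \ \leqslant\ \W_\infty(\delta_xP_t,\delta_yP_t)\ \leqslant\ \operatorname{ess\,sup}|\Delta_t|\,.
\]
The condition on the drift bounds the right end of this chain, and it is recovered by differentiating the left end at $t=0$. No spatial derivative of $P_tf$ has to be computed.

The ingredients are classical and we claim none of them as new. Bounding $\W_1$ from below by the distance between means is folklore, and linear test functions already appear in \cite{M20}. Differentiating at $t=0$ a contraction between two Dirac masses is the principle behind coarse Ricci curvature in continuous time \cite{Veysseire,MW}, see also \cite{BGG}. The passage from a coupling to a pointwise gradient bound is Kuwada's argument \cite{Kuwada}. We have consulted the statement of \cite[Proposition 3]{M26} but not its proof, and do not exclude an overlap with our last step.

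\subsection{Contributions and organisation}

\begin{itemize}
\item Section~\ref{sec:general} proves the whole of \cite[Theorem 1]{M20}, under weaker assumptions. Besides the existence of solutions to a Lipschitz integral equation, the tools are the fundamental theorem of calculus, Fubini's theorem and bounded convergence.
\item Section~\ref{sec:Langevin} is independent of that proof. It gives a short proof of \cite[Theorem 9]{M20}, on generalised Langevin diffusions, under a weaker condition on the friction.
\end{itemize}

\subsection*{Notations}

Inequalities between square matrices, symmetric or not, are inequalities between quadratic forms. For a symmetric positive definite matrix $S$, we write $\|x\|_S^2=x\cdot Sx$. The set of probability measures on $\R^d$ is $\mathcal P(\R^d)$, and $J_b$ is the Jacobian matrix of $b$.

\section{Contraction under additive noise}\label{sec:general}

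We consider the equation
\begin{equation}\label{eq:Z}
Z_t^z \ = \ z+\int_0^t b(Z_s^z)\dd s+\xi_t\,,\qquad z\in\R^d,\ t\geqslant 0\,.
\end{equation}

\begin{assu}\label{assu}
The drift $b:\R^d\to\R^d$ is Lipschitz. The noise $(\xi_t)_{t\geqslant0}$ is an $\R^d$-valued process with c\`adl\`ag paths and $\xi_0=0$.
\end{assu}

For each path of $\xi$, Picard iteration gives a unique c\`adl\`ag solution, and $Z_t^z$ is jointly measurable in $z$ and the randomness. Set $P_tf(z)=\E f(Z_t^z)$, and let $\nu P_t$ be the law of $Z_t^X$ when $X\sim\nu$ is independent of $\xi$. The setting of \cite{M20} is the particular case where $b$ is smooth and $\xi=\Sigma W$, so that $(P_t)_{t\geqslant 0}$ is the semigroup of \eqref{eq:SDE}.

\subsection{Main result}

Fix a symmetric positive definite matrix $M$, and write $\langle x,y\rangle=x\cdot My$ and $\|\cdot\|=\|\cdot\|_M$. All metric notions in this section refer to this norm. In particular, $\Lip(f)$ is the Lipschitz constant of $f$ and, for $r\in[1,\infty]$, $\W_r(\nu,\mu)\in[0,\infty]$ is the infimum of the $L^r$ norm of $\|X-Y\|$ over the couplings $(X,Y)$ of $\nu$ and $\mu$. For a Lipschitz function $f$, set
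\[
G_\varepsilon f(z)\ =\ \sup_{0<\|h\|\leqslant\varepsilon}\frac{|f(z+h)-f(z)|}{\|h\|}\,,\qquad |\na f|(z)\ =\ \lim_{\varepsilon\downarrow0}G_\varepsilon f(z)\,.
\]
The functions $G_\varepsilon f$ are lower semicontinuous, hence Borel, and are bounded by $\Lip(f)$. In \cite{M20}, $|\na f|(z)$ and $\Lip(f)$ are denoted by $\|\na f(z)\|_{M^{-1}}$ and $\|\na f\|_{M^{-1},\infty}$.

\begin{thm}\label{thm:main}
Let Assumption~\ref{assu} hold and let $\rho\in\R$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item\label{drift} For all $x,y\in\R^d$, \ $\langle x-y,b(x)-b(y)\rangle\leqslant-\rho\|x-y\|^2$.
\item\label{as} For all $x,y\in\R^d$, almost surely, \ $\|Z_t^x-Z_t^y\|\leqslant e^{-\rho t}\|x-y\|$ for all $t\geqslant0$.
\item\label{Winf} For all $\nu,\mu\in\mathcal P(\R^d)$ and $t\geqslant0$, \ $\W_\infty(\nu P_t,\mu P_t)\leqslant e^{-\rho t}\W_\infty(\nu,\mu)$.
\item\label{Wone} For all $\nu,\mu\in\mathcal P(\R^d)$ and $t\geqslant0$, \ $\W_1(\nu P_t,\mu P_t)\leqslant e^{-\rho t}\W_1(\nu,\mu)$.
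\item\label{grad} For all bounded Lipschitz $f$ and $t\geqslant0$, \ $|\na P_tf|\leqslant e^{-\rho t}P_t|\na f|$ on $\R^d$.
\item\label{lip} For all bounded Lipschitz $f$ and $t\geqslant0$, \ $\Lip(P_tf)\leqslant e^{-\rho t}\Lip(f)$.
\end{enumerate}
\end{thm}

\noindent\textbf{Remark:} when $b$ is $\mathcal C^1$, condition \ref{drift} is equivalent to
\begin{equation}\label{eq:Cont}
\forall z\in\R^d\,,\qquad MJ_b(z)\ \leqslant\ -\rho M\,,
\end{equation}
which is the form used in \cite{M20}. To get \eqref{eq:Cont}, take $y=z$ and $x=z+\varepsilon u$ in \ref{drift}, divide by $\varepsilon^2$ and let $\varepsilon\to0$. To get \ref{drift}, integrate $J_b$ along the segment from $y$ to $x$.

\begin{proof}
Given $x,y\in\R^d$, the difference $\Delta_t=Z_t^x-Z_t^y$ satisfies
\begin{equation}\label{eq:Delta}
\Delta_t\ =\ x-y+\int_0^t\big(b(Z_s^x)-b(Z_s^y)\big)\dd s\,.
\end{equation}

\noindent\textbf{From \ref{drift} to \ref{as}.} By \eqref{eq:Delta}, $t\mapsto e^{2\rho t}\|\Delta_t\|^2$ is absolutely continuous, with derivative
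\[
2e^{2\rho t}\Big(\rho\|\Delta_t\|^2+\langle\Delta_t,b(Z_t^x)-b(Z_t^y)\rangle\Big)\ \leqslant\ 0
\]
for almost every $t$. This proves \ref{as}. Since \ref{drift} always holds with $\rho$ replaced by $-K$, where $K=\Lip(b)$, we have also shown that, in all cases,
\begin{equation}\label{eq:apriori}
\|\Delta_t\|\ \leqslant\ e^{Kt}\|x-y\|\,.
\end{equation}

\noindent\textbf{From \ref{as} to \ref{Winf} and \ref{Wone}.} Take any coupling $(X,Y)$ of $\nu$ and $\mu$, independent of $\xi$. Then $(Z_t^X,Z_t^Y)$ couples $\nu P_t$ and $\mu P_t$ and, by Fubini's theorem, $\|Z_t^X-Z_t^Y\|\leqslant e^{-\rho t}\|X-Y\|$ almost surely. Take $L^r$ norms, then the infimum over $(X,Y)$.

\medskip
\noindent\textbf{From \ref{as} to \ref{grad}.} Let $c=e^{-\rho t}$. If $\|y-x\|\leqslant\varepsilon$ then, almost surely,
\[
|f(Z_t^y)-f(Z_t^x)|\ \leqslant\ c\,\|y-x\|\,G_{c\varepsilon}f(Z_t^x)\,.
\]
Taking expectations gives $G_\varepsilon(P_tf)\leqslant c\,P_t(G_{c\varepsilon}f)$. Let $\varepsilon\downarrow0$, by bounded convergence.

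\medskip
\noindent\textbf{From \ref{Winf} or \ref{Wone} to \ref{lip}.} For any coupling $(X,Y)$ of $\delta_xP_t$ and $\delta_yP_t$, we have $|P_tf(x)-P_tf(y)|\leqslant\Lip(f)\,\E\|X-Y\|$. Hence, with $r=\infty$ or $r=1$ respectively,
\[
|P_tf(x)-P_tf(y)|\ \leqslant\ \Lip(f)\,\W_r(\delta_xP_t,\delta_yP_t)\ \leqslant\ e^{-\rho t}\Lip(f)\|x-y\|\,.
\]

\noindent\textbf{From \ref{grad} to \ref{lip}.} By \eqref{eq:apriori}, $s\mapsto P_tf(y+s(x-y))$ is Lipschitz. By \ref{grad}, its derivative is at most $e^{-\rho t}\Lip(f)\|x-y\|$ in absolute value wherever it exists. Integrate over $[0,1]$.

\medskip
\noindent\textbf{From \ref{lip} to \ref{drift}.} Fix $x\neq y$ and let $u=(x-y)/\|x-y\|$. Apply \ref{lip} to the bounded $1$-Lipschitz function $f_k(z)=\max(-k,\min(k,\langle u,z\rangle))$. As $k\to\infty$, $f_k(Z_t^x)-f_k(Z_t^y)$ tends to $\langle u,\Delta_t\rangle$, boundedly by \eqref{eq:apriori}. Thus
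\[
\E\langle u,\Delta_t\rangle\ \leqslant\ e^{-\rho t}\|x-y\|\,.
\]
Subtract $\langle u,x-y\rangle=\|x-y\|$, divide by $t$ and use \eqref{eq:Delta}:
\[
\E\left[\frac1t\int_0^t\langle u,b(Z_s^x)-b(Z_s^y)\rangle\,\dd s\right]\ \leqslant\ \frac{e^{-\rho t}-1}{t}\,\|x-y\|\,.
\]
The variable in brackets is bounded by $Ke^{Kt}\|x-y\|$. As $t\downarrow0$ it tends to $\langle u,b(x)-b(y)\rangle$, since the paths are right-continuous. By bounded convergence, $\langle u,b(x)-b(y)\rangle\leqslant-\rho\|x-y\|$, which is \ref{drift}.
\end{proof}

\noindent\textbf{Remarks:}
\begin{itemize}
\item The two steps involving Wasserstein distances work for every $r\in[1,\infty]$. The contraction of any single $\W_r$ at rate $\rho$ is therefore equivalent to \ref{drift} as well.
\item It is noted in \cite{M20} that \ref{drift} implies \ref{as} for any additive noise, while the converse given there relies on the process being a diffusion. By Theorem~\ref{thm:main}, the whole equivalence holds for fractional Brownian motion, for instance, and for every L\'evy process. In the counterexample of \cite[Section 2.3]{M20} the jumps are multiplicative, so \eqref{eq:Delta} fails.
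\end{itemize}

\section{Application to generalised Langevin diffusions}\label{sec:Langevin}

\subsection{The processes}

Let $p\geqslant n$, $\gamma>0$, $A=(I_n\ \ 0)\in\R^{n\times p}$, $B\in\R^{p\times p}$ and $U\in\mathcal C^2(\R^n)$. The generalised Langevin diffusions of \cite{M20} are the processes \eqref{eq:SDE} on $\R^n\times\R^p$ with drift
\[
b(x,y)\ =\ \big(Ay,\ -A^T\na U(x)-\gamma By\big)\,.
\]
Split $B$ into blocks $(B_{ij})_{i,j\in\{1,2\}}$, with $B_{11}$ of size $n\times n$. The next assumption gathers \cite[Assumptions 2 and 3]{M20}.

\begin{assu}\label{assu2}
There are $\lambda,\Lambda,\kappa>0$ and a symmetric positive definite matrix $N$ such that $\lambda I_n\leqslant\na^2U\leqslant\Lambda I_n$ and $NB\geqslant\kappa N$. The block $B_{22}$ is invertible and, with $D=B_{12}B_{22}^{-1}$, the matrix $E=B_{11}-DB_{21}$ is symmetric positive definite. If $p=n$, this last sentence means that $E=B$ is symmetric positive definite.
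\end{assu}

Set $R=(I_n\ \ {-D})$, with $R=I_n$ if $p=n$. By construction,
\begin{equation}\label{eq:R}
RA^T=I_n\,,\qquad RB=EA\,.
\end{equation}
Keeping the numbering of \cite{M20}, let $h_1,h_3,h_4>0$ be such that
\[
NA^TAN\leqslant h_1N\,,\qquad E\leqslant h_3I_n\,,\qquad A^TR\leqslant h_4N\,.
\]

\subsection{Contraction at high friction}

\begin{thm}\label{thm:Langevin}
Let Assumption~\ref{assu2} hold and let $\gamma\geqslant 2\sqrt{h_1h_4\Lambda}/\kappa$. With $\alpha=\kappa/(\Lambda h_1)$, set
\[
M=\begin{pmatrix}E&R/\gamma\\ R^T/\gamma&\alpha N\end{pmatrix},\qquad
M_0=\begin{pmatrix}E&0\\0&\alpha N\end{pmatrix},\qquad
\rho=\min\left(\frac{\lambda}{3h_3\gamma},\frac{\gamma\kappa}{6}\right).
\]
Then $\frac12M_0\leqslant M\leqslant\frac32M_0$, and \eqref{eq:Cont} holds.
\end{thm}

\noindent\textbf{Remark:} the matrix $M$, the rate $\rho$ and the estimate of $MJ_b$ below come from \cite[Theorem 9]{M20}. That theorem also requires $\gamma\geqslant2\sqrt{h_1h_2h_5\Lambda/\kappa}$, for two further constants $h_2$ and $h_5$, in order to compare $M$ with $M_0$. The first paragraph of the proof shows that this requirement can be dropped.

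\begin{proof}
The condition on $\gamma$ reads $\gamma^2\alpha\kappa\geqslant4h_4$. Let $\sigma\geqslant0$ be the maximum of $\|Rv\|_{E^{-1}}^2$ under the constraint $\|v\|_N=1$. A maximiser satisfies $R^TE^{-1}Rv=\sigma Nv$. Taking the scalar product with $Bv$ and using \eqref{eq:R},
\[
\sigma\kappa\ \leqslant\ \sigma\,v\cdot NBv\ =\ Rv\cdot Av\ \leqslant\ h_4\,.
\]
So $\sigma\leqslant\gamma^2\alpha/4$. Hence, for all $w=(u,v)\in\R^n\times\R^p$,
\[
|w\cdot(M-M_0)w|\ =\ \frac2\gamma|u\cdot Rv|\ \leqslant\ \sqrt\alpha\,\|u\|_E\|v\|_N\ \leqslant\ \frac12\,w\cdot M_0w\,,
\]
which is the first claim.

Now fix $(x,y)$ and let $H=\na^2U(x)$, so that $J_bw=(Av,-A^THu-\gamma Bv)$. By \eqref{eq:R}, the terms $u\cdot EAv$ and $u\cdot RBv$ cancel in $w\cdot MJ_bw$, which leaves
\[
\gamma\,w\cdot MJ_bw\ =\ Av\cdot Rv-u\cdot Hu-\gamma\alpha\,ANv\cdot Hu-\gamma^2\alpha\,v\cdot NBv\,.
\]
Since $H^2\leqslant\Lambda H$ and $\Lambda\alpha h_1=\kappa$,
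\[
\gamma\alpha|ANv\cdot Hu|\ \leqslant\ \frac{|Hu|^2}{2\Lambda}+\frac{\Lambda\gamma^2\alpha^2}{2}|ANv|^2\ \leqslant\ \frac12u\cdot Hu+\frac{\gamma^2\alpha\kappa}{2}\|v\|_N^2\,.
\]
Together with $Av\cdot Rv\leqslant\frac14\gamma^2\alpha\kappa\|v\|_N^2$ and $NB\geqslant\kappa N$, this gives
\[
w\cdot MJ_bw\ \leqslant\ -\frac{\lambda}{2\gamma}|u|^2-\frac{\gamma\kappa}{4}\alpha\|v\|_N^2\ \leqslant\ -\frac32\rho\,w\cdot M_0w\ \leqslant\ -\rho\,w\cdot Mw\,.\qedhere
\]
\end{proof}

\end{document}
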